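\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}

\title[On the speciality of left-symmetric algebras]{A direct proof of the speciality criterion for left-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kolesnikov and Sartayev determined which left-symmetric algebras embed into a Perm-algebra with a derivation $d$ in such a way that $a\circ b=ad(b)$. We give a short self-contained proof of their criterion over an arbitrary field. The envelope is generated by symmetric multilinear maps on the given algebra. Neither dialgebras nor the embedding theorem for Novikov algebras are used.
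\end{abstract}

\maketitle

\section{Introduction}

Left-symmetric (pre-Lie) algebras go back to work on homogeneous cones \cite{Vin} and on the cohomology of rings \cite{Gerst}. These are the algebras $(A,\circ)$ whose associator
\[
(a,b,c)=(a\circ b)\circ c-a\circ(b\circ c)
\]
is symmetric in $a$ and $b$. Those which also satisfy $(a\circ b)\circ c=(a\circ c)\circ b$ are called Novikov algebras. The standard example \cite{GD} is a commutative associative algebra with a derivation $d$, considered with the product
\begin{equation}\label{eq:prod}
a\circ b=ad(b).
\end{equation}
Dzhumadil'daev and L\"ofwall \cite{DL} realized the free Novikov algebra inside an algebra of this kind. Starting from their result, Bokut, Chen, and Zhang \cite{BCZ} obtained such an embedding for an arbitrary Novikov algebra; see also \cite{KMS}.

The product \eqref{eq:prod} remains left-symmetric if commutativity is weakened to $abc=bac$. Associative algebras with this identity are called Perm-algebras. A left-symmetric algebra is \emph{special} if it is isomorphic to a subalgebra of a differential Perm-algebra with respect to \eqref{eq:prod}. Following Kolesnikov and Sartayev \cite{KS}, call a left-symmetric algebra an \emph{SLS-algebra} if it satisfies
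\begin{gather}
((x\circ y)\circ z)\circ u=((x\circ z)\circ y)\circ u, \label{eq:S1}\\
(x,y\circ z,u)=(y,x\circ z,u), \label{eq:S2}
\end{gather}
and call it \emph{nice} if it satisfies all quasi-identities
\begin{equation}\label{eq:nice}
\sum_i a_i\circ b_i=0\quad\Longrightarrow\quad \sum_i (a_i\circ x)\circ b_i=0 .
\end{equation}
The main result of \cite{KS} states that the special algebras are exactly the nice SLS-algebras. For later work on differential Perm-algebras, see \cite{MS1,MS2}.

The only proof of this criterion known to us is the original one, which has four stages. A left-symmetric dialgebra is built on the tensor algebra of $A$. A quotient of it is shown to be a Novikov dialgebra containing $A$. This dialgebra is placed inside the current pseudo-algebra over an auxiliary Novikov algebra. Finally, the embedding theorem for Novikov algebras is applied.

In this paper, the envelope is obtained directly. If $A$ already lies in a differential Perm-algebra, then an element such as $p=d^n(x)$, $x\in A$, gives a symmetric map $(a_1,\dots,a_n)\mapsto a_1\dots a_np$ on $A$. Products and derivatives of these maps can be written in terms of $A$ alone, so we take symmetric maps as the generators of the envelope. The proof uses no outside results. It also shows that \eqref{eq:S2} may be omitted from the criterion. The embedding theorem for Novikov algebras and the speciality of the free SLS-algebra, which has a separate proof in \cite{KS}, come out as by-products.

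Several ideas are borrowed. The proof of necessity and the operators $\mu_x$ are from \cite{KS}. Formula \eqref{eq:d} is the usual covariant derivative of a tensor; applied repeatedly to an element of $A$, it is the recursion of Oudom and Guin \cite{OG} for symmetric braces. The weight grading comes from \cite{DL}, and the component of weight $-1$ is used to prove embedding statements in \cite{BCZ,KMS}. The general plan resembles the prolongation of linear Lie algebras \cite{GS} and the passage from a local Lie algebra to a graded one \cite{Kac}.

All spaces are taken over a field $\Bbbk$ of any characteristic and may have any dimension. We write $A\circ A$ for the span of all products $a\circ b$. Bold letters stand for lists of elements of $A$, possibly empty.

In Section~\ref{sec:maps}, we define a space $B\supseteq A$ of symmetric maps with a partial product and a derivation. Section~\ref{sec:words} shows that the partial product suffices to evaluate certain words in the free Perm-algebra on $B$. In Section~\ref{sec:crit}, we deduce the criterion and its corollaries.

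\section{Right multiplications and symmetric maps}\label{sec:maps}

In this section and the next one, $A$ is a left-symmetric algebra satisfying \eqref{eq:S1} and \eqref{eq:nice}. Put $R_x(a)=a\circ x$, and let $R$ be the span of all nonempty products of the operators $R_x$, $x\in A$. Every element of $R$ maps $A$ into $A\circ A$.

\begin{lemma}\label{lem:R}
We have $rst=rts$ for all $r,s,t\in R$. For every $s\in R$ there is a linear operator $\mu_s$ on $A\circ A$ such that $\mu_s r=rs$ for all $r\in R$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:S1} reads $R_uR_zR_y=R_uR_yR_z$. Thus all factors of a product of right multiplications, except the leftmost one, may be permuted. This is the first claim.

By \eqref{eq:nice}, the rule $a\circ b\mapsto (a\circ x)\circ b$ defines a linear operator $\mu_x$ on $A\circ A$. We have $\mu_xR_b=R_bR_x$ and $\mu_xR_bt=R_bR_xt=R_btR_x$ for $t\in R$. So $\mu_x$ works for $s=R_x$. If $\mu_s$ and $\mu_t$ work for $s$ and $t$, then $\mu_t\mu_s$ works for $st$. It remains to take linear combinations.
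\end{proof}

\begin{definition}
Let $B_0=A$. For $n\ge1$, let $B_n$ be the space of all symmetric $n$-linear maps $f\colon A\times\dots\times A\to A$ such that the operator $f(\,\cdot\,,a_2,\dots,a_n)$ belongs to $R$ for all $a_2,\dots,a_n\in A$. Put
\[
B=\bigoplus_{n\ge0}B_n,\qquad B_+=\bigoplus_{n\ge1}B_n .
\]
\end{definition}

Thus $B_1=R$. We regard elements of $B_0$ as maps with no arguments. For $f\in B_n$, $n\ge 1$, and $s\in R$, Lemma~\ref{lem:R} gives
\begin{equation}\label{eq:key}
f(a_1,\dots,s(a_i),\dots,a_n)=\mu_s f(a_1,\dots,a_n),\qquad i=1,\dots,n.
\end{equation}

For $f\in B_m$ and $g\in B_n$, where $m\ge0$ and $n\ge1$, define $f*g$ by substitution:
\begin{equation}\label{eq:star}
(f*g)(a_1,\dots,a_m,b_2,\dots,b_n)=g(f(a_1,\dots,a_m),b_2,\dots,b_n).
\end{equation}
The product is left undefined when the right factor lies in $B_0$.

\begin{lemma}\label{lem:star}
We have $B_m*B_n\subseteq B_{m+n-1}$ for $m\ge 0$, $n\ge1$. Each of the equalities
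\begin{gather}
f*(g*h)=(f*g)*h, \label{eq:ass}\\
f*(g*h)=g*(f*h) \label{eq:lcom}
\end{gather}
holds for homogeneous $f,g,h\in B$ whenever both of its sides are defined.
\end{lemma}

\begin{proof}
As a function of any one argument, \eqref{eq:star} is an element of $R$ or a product of two such elements. It is symmetric in the $a_i$ and symmetric in the $b_j$. If both groups of arguments are nonempty, put $s=f(\,\cdot\,,a_2,\dots,a_m)$. By \eqref{eq:key}, the right-hand side of \eqref{eq:star} equals $\mu_sg(a_1,b_2,\dots,b_n)$, which is symmetric in $a_1$ and $b_2$. Hence $f*g\in B_{m+n-1}$.

Both sides of \eqref{eq:ass} are given by $h(g(f(\mathbf a),\mathbf b),\mathbf c)$.

Both sides of \eqref{eq:lcom} are symmetric maps, so we may list their arguments in any order. If $h$ has at least two arguments, then the symmetry of $g*h$ gives
\[
(f*(g*h))(\mathbf a,\mathbf b,\mathbf c)=(g*h)(\mathbf b,f(\mathbf a),\mathbf c)=h(g(\mathbf b),f(\mathbf a),\mathbf c).
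\]
In the same way, the right-hand side of \eqref{eq:lcom} takes the value $h(f(\mathbf a),g(\mathbf b),\mathbf c)$, and $h$ is symmetric. If $h\in B_1$, then both sides are defined only for $f,g\in B_+$. Their values at $(x,\mathbf a,\mathbf b)$ are $hts(x)$ and $hst(x)$, where $s=f(\,\cdot\,,\mathbf a)$ and $t=g(\,\cdot\,,\mathbf b)$. These coincide by Lemma~\ref{lem:R}.
\end{proof}

For $f\in B_n$, $n\ge0$, define an $(n+1)$-linear map $df$ by
\begin{equation}\label{eq:d}
df(a,b_1,\dots,b_n)=a\circ f(b_1,\dots,b_n)-\sum_{i=1}^n f(b_1,\dots,a\circ b_i,\dots,b_n).
\end{equation}
In particular, $db=R_b$ for $b\in A$, and therefore
\begin{equation}\label{eq:recover}
a*db=a\circ b,\qquad a,b\in A.
\end{equation}

\begin{lemma}\label{lem:d}
We have $d(B_n)\subseteq B_{n+1}$ for $n\ge 0$, and
\[
d(f*g)=df*g+f*dg,\qquad f\in B,\ g\in B_+.
\]
\end{lemma}

\begin{proof}
The inclusion is clear for $n=0$. Let $f\in B_n$, $n\ge1$, and denote by $r_i\in R$ the expression $f(b_1,\dots,b_n)$ regarded as a function of $b_i$. As a function of $a$, the right-hand side of \eqref{eq:d} is $R_{f(b_1,\dots,b_n)}-\sum_i r_iR_{b_i}\in R$. It is symmetric in $b_1,\dots,b_n$, so only the symmetry in $a$ and $b_1$ has to be checked.

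Suppose $n=1$. The map $dR_x(a,b)=-(a,b,x)$ is symmetric since $A$ is left-symmetric. If $r,s\in R$ and $dr,ds\in B_2$, then by \eqref{eq:key}
\[
d(rs)(a,b)=dr(a,s(b))+r(ds(a,b))=\mu_s\,dr(a,b)+r(ds(a,b)),
\]
which is symmetric too. Hence $d(R)\subseteq B_2$. For $n\ge2$, formula \eqref{eq:key} gives
\[
df(a,b_1,\dots,b_n)=dr_1(a,b_1)-\sum_{i=2}^n\mu_{b_i}f(b_1,\dots,b_{i-1},a,b_{i+1},\dots,b_n),
\]
and every term is symmetric in $a$ and $b_1$.

Finally, for homogeneous $f$ and $g$, expand $d(f*g)$ by \eqref{eq:d}, then add and subtract $g(a\circ f(\mathbf b),\mathbf c)$. The result is
\[
d(f*g)(a,\mathbf b,\mathbf c)=g(df(a,\mathbf b),\mathbf c)+dg(a,f(\mathbf b),\mathbf c).
\]
The first term is the value of $df*g$. The second one is the value of $f*dg$, because $dg$ and $f*dg$ are symmetric.
\end{proof}

\section{Evaluation of words in the free Perm-algebra}\label{sec:words}

Let $F$ be the free Perm-algebra on the linear space $B$, that is, the quotient of $B\oplus B^{\otimes2}\oplus\dots$ in which all tensor factors but the last one commute. It is spanned by the \emph{words} $w=f_1\dots f_k$ whose \emph{letters} $f_i$ are homogeneous elements of $B$. From now on, juxtaposition of letters denotes a word, and not a composition of operators. A \emph{rearrangement} of $w$ is a word obtained by permuting $f_1,\dots,f_{k-1}$.

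Give a letter from $B_n$ the \emph{weight} $n-1$, and let $\wt(w)$ be the sum of the weights of the letters of $w$. The product $f*g$ is defined when $\wt(g)\ge0$, and its weight is $\wt(f)+\wt(g)$. Call $w$ \emph{admissible} if $\wt(f_i\dots f_k)\ge0$ for $i=2,\dots,k$. This means precisely that the \emph{value}
\[
[w]=f_1*(f_2*(\dots*(f_{k-1}*f_k)\dots))\in B
\]
is defined.

\begin{lemma}\label{lem:words}
Let $W$ be the set of all words of weight $-1$ with the last letter in~$B_+$.

{\rm(i)} Every $w\in W$ has an admissible rearrangement, and all its admissible rearrangements have the same value. Denote this value by $E(w)\in A$.

{\rm(ii)} Let $f\in B$ and $g\in B_+$ be letters, and let $u,v$ be words, possibly empty. If $u(f*g)v\in W$, then $E(ufgv)=E(u(f*g)v)$.
\end{lemma}

\begin{proof}
(i) Fix a rearrangement $w_0$ in which the letters before the last one have nondecreasing weights. A proper suffix of $w_0$ either consists of letters from $B_+$, or is obtained by deleting one or more letters of weight $-1$. In both cases its weight is nonnegative, so $w_0$ is admissible.

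Any admissible rearrangement can be sorted into $w_0$ by steps $ufgv\mapsto ugfv$, where $v$ is nonempty and $\wt(f)\ge\wt(g)$. Such a step does not decrease the weight of any suffix, so it preserves admissibility. It preserves the value by \eqref{eq:lcom} with $h=[v]$.

(ii) By (i), we may assume that $u(f*g)v$ is admissible. Then so is $ufgv$, since the only additional suffix to be checked is $gv$, and $\wt(gv)\ge\wt(v)\ge0$. The two values coincide by definition if $v$ is empty, and by \eqref{eq:ass} otherwise.
\end{proof}

\section{Proof of the speciality criterion}\label{sec:crit}

\begin{theorem}[{\cite[Theorem 3]{KS}}]\label{thm:main}
A left-symmetric algebra over an arbitrary field is special if and only if it is a nice SLS-algebra.
\end{theorem}

For necessity, write $x'=d(x)$. In a differential Perm-algebra we have $(a,b,c)=-abc''$, so the expressions
\[
((x\circ y)\circ z)\circ u=xy'z'u',\qquad (x,y\circ z,u)=-xyz'u''
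\]
have the symmetries required by \eqref{eq:S1} and \eqref{eq:S2}. Moreover, $(a\circ x)\circ b=x'(a\circ b)$, which implies \eqref{eq:nice}.

For sufficiency, let $A$ be a left-symmetric algebra satisfying \eqref{eq:S1} and \eqref{eq:nice}, and let $B$ and $F$ be as above. Extend the linear map $d\colon B\to B$ to a derivation of $F$. Let $I$ be the ideal of $F$ generated by all elements
\[
fg-f*g,\qquad f\in B,\ g\in B_+.
\]

\begin{lemma}\label{lem:inj}
$A\cap I=0$.
\end{lemma}

\begin{proof}
We construct a linear map $E\colon F\to A$ which is the identity on $A$ and vanishes on~$I$.

The two-letter words $bt$, where $b\in A$ and $t\in R$, span a subspace $A\otimes R$ of $F$. The linear map $bt\mapsto[bt]=t(b)$ sends it onto $A\circ A$. Hence there is a linear map $\sigma\colon A\to A\otimes R$ such that $[\sigma(x)]=x$ for all $x\in A\circ A$.

Let $E$ be zero on the words of weight other than $-1$. On $W$, it is given by Lemma~\ref{lem:words}. The remaining words end with a letter $x\in A$, and we put
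\[
E(x)=x,\qquad E(ux)=E(u\sigma(x))
\]
for a nonempty word $u$ of weight $0$. Here $u\sigma(x)$ is a linear combination of words from $W$. These rules are linear in every letter and invariant under rearrangements, so they define a linear map on $F$.

It remains to prove that
\begin{equation}\label{eq:goal}
E(ufgv)=E(u(f*g)v)
\end{equation}
for all letters $f\in B$, $g\in B_+$ and possibly empty words $u,v$ such that $\wt(ufgv)=-1$. If $u(f*g)v$ ends with a letter from $B_+$, this is Lemma~\ref{lem:words}(ii). If $v$ ends with a letter $x\in A$, replacing $x$ by $\sigma(x)$ on both sides reduces \eqref{eq:goal} to the previous case.

In the only case left, $v$ is empty and $f*g\in A$, that is, $f\in A$ and $g\in R$. For empty $u$, both sides of \eqref{eq:goal} equal $g(f)$. Otherwise, $u$ has weight $0$, and we may order its letters by nondecreasing weight. Then $u$ is admissible and $s=[u]\in R$. For $b\in A$ and $t\in R$, the word $b\,u\,t$ is an admissible rearrangement of $u\,b\,t$. By \eqref{eq:ass} and Lemma~\ref{lem:R},
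\[
E(u\,b\,t)=b*(s*t)=t(s(b))=\mu_s(t(b)).
\]
Thus $E(uz)=\mu_s([z])$ for all $z\in A\otimes R$. The two sides of \eqref{eq:goal} correspond to $z=fg$ and $z=\sigma(g(f))$, and $[z]=g(f)$ in both cases.
\end{proof}

By Lemma~\ref{lem:d},
\[
d(fg-f*g)=\bigl((df)g-df*g\bigr)+\bigl(f(dg)-f*dg\bigr)\in I,
\]
so $F/I$ is a differential Perm-algebra. It contains $A$ by Lemma~\ref{lem:inj}, and \eqref{eq:recover} shows that $ad(b)=a\circ b$ in $F/I$ for all $a,b\in A$. Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The proof of sufficiency did not use \eqref{eq:S2}. Hence this identity follows from left symmetry, \eqref{eq:S1}, and \eqref{eq:nice}.
\end{remark}

We conclude with the two known results mentioned in the Introduction.

\begin{corollary}[cf.\ \cite{BCZ}]
Every Novikov algebra $A$ over $\Bbbk$ embeds into a commutative differential algebra with the product \eqref{eq:prod}.
\end{corollary}

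\begin{proof}
Here $R$ is commutative, so \eqref{eq:S1} and \eqref{eq:nice} hold. Moreover, $f*g=g*f$ for homogeneous $f,g\in B_+$: their values at $(x,\mathbf a,\mathbf b)$ are $t(s(x))$ and $s(t(x))$, where $s=f(\,\cdot\,,\mathbf a)$ and $t=g(\,\cdot\,,\mathbf b)$. Thus $(B_+,*)$ is commutative and associative, and the value $[w_0]$ in Lemma~\ref{lem:words} does not depend on which letter from $B_+$ is placed last.

Now replace $F$ by the symmetric algebra $S(B)$. A monomial of weight $-1$ is either a letter $x\in A$, and we put $E(x)=x$, or it can be written as a word from $W$, and Lemma~\ref{lem:words}(i) defines $E$. Let $E$ vanish in the other weights. Then $E(u(fg-f*g))=0$, by definition if $u=1$ and by Lemma~\ref{lem:words}(ii) for any other monomial $u$. So $A$ embeds into the quotient of $S(B)$ by the ideal generated by all $fg-f*g$. As before, this ideal is $d$-invariant, and \eqref{eq:prod} holds in the quotient.
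\end{proof}

\begin{corollary}[{\cite[Theorem 2]{KS}}]
The free SLS-algebra on a set $X$ is special. It is isomorphic to the subalgebra generated by $X$, with respect to \eqref{eq:prod}, in the free differential Perm-algebra on $X$.
\end{corollary}

\begin{proof}
Present the free SLS-algebra as $M/T$, where $M$ is the free nonassociative algebra on $X$. Since $M\circ M\cong M\otimes M$, for each $z\in M$ there is a linear operator $\nu$ on $M\circ M$ with $\nu(a\circ b)=(a\circ z)\circ b$. To prove \eqref{eq:nice} for $M/T$, it suffices to show that $\nu(T)\subseteq T$.

The space $T$ is spanned by $T\circ M$, $M\circ T$, and the values of the three defining identities. The elements of the first two spaces and the values of \eqref{eq:S1} are sums of products $p\circ q$ with $p\circ M\subseteq T$ or $q\in T$. Such products are mapped into $T$. For the other two identities, note that modulo $T$
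\[
\nu(a,b,c)\equiv(a\circ z,b,c)\equiv(a,b\circ z,c).
\]
The first congruence follows from \eqref{eq:S1}, and the second from \eqref{eq:S2} and left symmetry. Hence $\nu(a,b,c)\equiv(b\circ z,a,c)\equiv\nu(b,a,c)$. Also,
\[
\nu(a,b\circ y,c)\equiv((a\circ z)\circ y,b,c),\qquad
\nu(b,a\circ y,c)\equiv((a\circ y)\circ z,b,c),
\]
and the right-hand sides are congruent by \eqref{eq:S1}.

So $M/T$ is nice, and by Theorem~\ref{thm:main} it embeds into a differential Perm-algebra. This embedding factors through the natural map from $M/T$ to the free differential Perm-algebra on $X$, which is therefore injective.
\end{proof}

\end{document}
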